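\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The modularity conjecture for linear varieties\\ is decided on three elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\LL}{\mathbf{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{modconj}{Modularity Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Bentz and Sequeira proved that if the join of two linear idempotent varieties is congruence modular, then so is one of the two. We give a short proof directly from the modular law, with no Maltsev conditions or free algebras, and without assuming idempotence. It shows that every nonmodular linear variety has a three-element member preserving the same two binary relations.

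\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 08B10,~08B05,~08A30.
\end{abstract}

\section{Introduction}

Ordering varieties by interpretability yields a lattice $\LL$ \cite{Ne74,GT84}, in which each Maltsev condition determines a filter. Such a filter is prime when two sets of identities in disjoint languages can never force the condition jointly unless one of them forces it alone. Garcia and Taylor \cite{GT84} conjectured that congruence modularity behaves in this way.

\begin{modconj}
If the join of two varieties in $\LL$ is congruence modular, then at least one of them is congruence modular.
\end{modconj}

Bentz and Sequeira \cite{BS14} settled the case of linear idempotent varieties. They combined the derivative test of Dent, Kearnes and Szendrei \cite{DKS12} with an analysis of rewriting sequences. Barto, Opr\v{s}al and Pinsker \cite{BOP18} later removed the assumption of idempotence, and Opr\v{s}al \cite{Op18} extended the result to varieties each of which is either linear or idempotent.

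The simplest earlier proof known to us is the one in \cite{BOP18}, also presented in \cite{Op18}, which builds on Sequeira's compatibility with projections \cite{Se01}. It applies Day's characterization of modularity \cite{Da69} to the free algebra on four generators, colors that algebra by a four-element structure with three equivalence relations, and retracts the operations along the coloring.

Here we start from an arbitrary failure of the modular law and retract the algebra in which it occurs onto three of its own elements. Day's theorem, the free algebra and its coloring all become unnecessary, and the proof quotes no earlier result. We obtain the main theorem of \cite{BS14}, in the more general form given in \cite{BOP18}:

\begin{theorem}\label{thm:main}
Let $\V_1$ and $\V_2$ be linear varieties, idempotent or not. If neither is congruence modular, then $\V_1\vee\V_2$ is not congruence modular.
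\end{theorem}

The ingredients have precedents. Retracting operations so as to keep linear identities, and then superimposing two algebras on one set, are ideas taken from \cite{BOP18,Op18}; for the former see also \cite{Ta09}. Reducing a failure of modularity to a short chain, and using a compatible relation as an algebra, are familiar from the work of Day \cite{Da69} and Gumm \cite{Gu83}. The configuration we look for is of the kind that appears in the characterizations of modularity by tolerances due to Cz\'edli, Horv\'ath and Lipparini; see \cite{CHL05} and \cite[Theorem 1.1]{Li17}. Our contribution is the observation that this configuration is a retract of the algebra containing it, which gives a common three-element witness for all nonmodular linear varieties.

Section~\ref{sec:notation} describes the witness. Section~\ref{sec:modularity} derives the theorem from its existence, which is proved in Section~\ref{sec:linear}.

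\section{Definitions and notations}\label{sec:notation}

A term is \emph{linear} if it is a variable or a single operation symbol applied to variables, with repetitions allowed. A variety is \emph{linear} if it is axiomatized by identities between linear terms.

To form $\V_1\vee\V_2$ we take the two signatures to be disjoint and impose the identities of both varieties. A member of the join is thus a set carrying both a $\V_1$-structure and a $\V_2$-structure.

A variety is \emph{congruence modular} if, for all congruences $\alpha,\beta,\gamma$ of any of its members with $\gamma\le\alpha$, the inequality
\[
(\alpha\wedge\beta)\vee\gamma\;\le\;\alpha\wedge(\beta\vee\gamma),
\]
which is always valid, is an equality. Otherwise it is \emph{nonmodular}. We write $a/\alpha$ for the $\alpha$-block of $a$.

A \emph{tolerance} of an algebra is a reflexive, symmetric binary relation preserved by its operations. If $S$ and $T$ are tolerances, then so are the relational products $T\circ T$ and $S\circ T\circ S$.

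\begin{defn}
Fix a three-element set $C=\{a,b,c\}$. Let $\theta$ be the equivalence relation on $C$ with blocks $\{a,b\}$ and $\{c\}$, and let
\[
\tau=C^2\setminus\{(a,b),(b,a)\}.
\]
A \emph{triangle} is an algebra with universe $C$ whose basic operations preserve both $\theta$ and $\tau$.
\end{defn}

\begin{example}
The meet semilattice on the chain $c<a<b$ is a triangle. No triangle has a Maltsev operation, since such an operation would send the pairs $(a,c),(c,c),(c,b)$ of $\tau$ to $(a,b)$.
\end{example}

\section{Modularity and triangles}\label{sec:modularity}

The following two lemmas show that a linear variety is nonmodular exactly when it contains a triangle. The proof of the first is postponed to Section~\ref{sec:linear}.

\begin{lemma}\label{lem:exists}
Every nonmodular linear variety contains a triangle.
\end{lemma}

\begin{lemma}\label{lem:nonmodular}
Every variety that contains a triangle is nonmodular.
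\end{lemma}

\begin{proof}
Let $\C$ be a triangle, and let $\D$ be the subalgebra of $\C^2$ with universe $\tau$. Define congruences $\alpha,\beta,\gamma$ of $\D$ by
\begin{align*}
(x,y)\mathrel{\alpha}(x',y') &\iff x\mathrel{\theta}x' \text{ and } y\mathrel{\theta}y',\\
(x,y)\mathrel{\beta}(x',y') &\iff x=x',\\
(x,y)\mathrel{\gamma}(x',y') &\iff x\mathrel{\theta}x' \text{ and } y=y'.
\end{align*}
Then $\gamma\le\alpha$, and the $\alpha$-block of $(a,a)$ is $\{(a,a),(b,b)\}$. Its two elements are related by $\alpha\wedge(\beta\vee\gamma)$, because
\[
(a,a)\mathrel{\beta}(a,c)\mathrel{\gamma}(b,c)\mathrel{\beta}(b,b).
\]
They are related by neither $\beta$ nor $\gamma$. So $\{(a,a)\}$ is a block of both $\alpha\wedge\beta$ and $\gamma$, and hence of $(\alpha\wedge\beta)\vee\gamma$. The modular law therefore fails in $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exists} there are triangles $\C_1\in\V_1$ and $\C_2\in\V_2$. The set $C$, equipped with the operations of both, is a triangle in $\V_1\vee\V_2$. By Lemma~\ref{lem:nonmodular}, this variety is nonmodular.
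\end{proof}

\section{Triangles in linear varieties}\label{sec:linear}

It remains to construct a triangle. We first locate its three elements in a given algebra, and then retract the operations onto them.

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Let $\V$ be a nonmodular linear variety. Choose $\A\in\V$ with congruences $\alpha,\beta,\gamma$ such that $\gamma\le\alpha$ and
\[
\delta:=(\alpha\wedge\beta)\vee\gamma\;<\;\alpha\wedge(\beta\vee\gamma).
\]

\emph{The three elements.} Consider the increasing sequence of tolerances
\[
T_0=\delta\circ\beta\circ\delta,\qquad T_{n+1}=T_n\circ T_n .
\]
We have $\alpha\cap T_0\subseteq\delta$. Indeed, if $x\mathrel{\delta}u\mathrel{\beta}v\mathrel{\delta}y$ and $x\mathrel{\alpha}y$, then $\delta\le\alpha$ gives $(u,v)\in\alpha\wedge\beta\le\delta$, so $x\mathrel{\delta}y$. On the other hand, the union of the $T_n$ contains $\beta\vee\gamma$, so its intersection with $\alpha$ is not contained in $\delta$. Hence some $T=T_n$ satisfies
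\[
\alpha\cap T\subseteq\delta,\qquad \alpha\cap(T\circ T)\not\subseteq\delta .
\]
Pick $a,b,c\in A$ with $(a,b)\in\alpha\setminus\delta$ and $a\mathrel{T}c\mathrel{T}b$. Then $c\notin a/\alpha$, since otherwise $(a,c)$ and $(c,b)$ would lie in $\alpha\cap T\subseteq\delta$, giving $a\mathrel{\delta}b$. In particular the three elements are distinct, and we identify them with the elements of $C$. Note that $\theta\subseteq\alpha$ and $\tau\subseteq T$.

\smallskip
\emph{The retraction.} Define $r\colon A\to C$ by
\[
r(x)=\begin{cases}
a & \text{if } x\in a/\delta,\\
b & \text{if } x\in (a/\alpha)\setminus(a/\delta),\\
c & \text{if } x\notin a/\alpha.
\end{cases}
\]
This map fixes $a$, $b$ and $c$. It sends $\alpha$ into $\theta$, because $r^{-1}\{a,b\}$ is an $\alpha$-block. It sends $T$ into $\tau$, because $\{r(x),r(y)\}=\{a,b\}$ implies $(x,y)\in\alpha\setminus\delta$, and no such pair lies in $T$.

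Now define an algebra $\C$ on $C$ by setting, for each operation symbol $f$,
\[
f^{\C}(x_1,\dots,x_k)=r\bigl(f^{\A}(x_1,\dots,x_k)\bigr)\qquad(x_1,\dots,x_k\in C).
\]
Applied coordinatewise to pairs from $\tau\subseteq T$, the operation $f^{\A}$ gives a pair in $T$, which $r$ sends back into $\tau$. Thus $f^{\C}$ preserves $\tau$. The same argument with $\theta\subseteq\alpha$ shows that it preserves $\theta$, so $\C$ is a triangle.

Finally, $t^{\C}(\mathbf{x})=r(t^{\A}(\mathbf{x}))$ for every linear term $t$ and every tuple $\mathbf{x}$ over $C$. If $t$ is a variable, this holds because $r$ fixes $C$ pointwise; otherwise it is the definition of $\C$. So $\C$ satisfies every linear identity true in $\A$, and therefore $\C\in\V$.
\end{proof}

\section*{Concluding remarks}

The proof applies unchanged to the join of any set of linear varieties. It also makes the modularity of a variety presented by finitely many linear identities in a finite signature a finite question: one checks that no triangle satisfies the identities.

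Linearity was used only in the last paragraph of Section~\ref{sec:linear}, but there it is essential. As noted in \cite{Op18}, a nonmodular variety may have no nontrivial members below a prescribed cardinality, so no single witness can serve for the unrestricted conjecture.

\end{document}
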